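# Maximal groups of moving entities over all distance thresholds: a tight bound and an output-sensitive algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ entities moving in $\mathbb R^d$ along polygonal trajectories with $\tau$ edges each. Van Goethem, van Kreveld, Löffler, Speckmann and Staals showed that the maximum number of combinatorially different maximal groups, over all distance thresholds, lies between $\Omega(\tau n^3)$ and $O(\tau n^4\beta_4(n))$. We show that it is $\Theta(\tau n^4)$ for every fixed $d\ge1$. For trajectories with common time stamps, the constants do not depend on $d$. We also compute all groups in time linear in the output size plus $\tilde O(\tau n^3)$.

## 1. Introduction

### 1.1 Definitions

We use the definitions of [2, 5]. A set of $n$ entities moves in $\mathbb R^d$ during $[0,T]$. Each trajectory is continuous and piecewise linear, with at most $\tau$ edges. A *vertex time* is a time at which some trajectory has a vertex, including $0$ and $T$. The input is *synchronous* if there are at most $\tau+1$ vertex times.

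For a pair $e=\{a,b\}$ let $w_e(t)=\|a(t)-b(t)\|$. Let $P(t,\varepsilon)$ be the partition of the entities into the components of the graph $\{e:w_e(t)\le\varepsilon\}$. A set is *together* in a partition if it lies in one block. Let $\mu_G(t)$ be the least $\varepsilon\ge0$ for which $G$ is together in $P(t,\varepsilon)$.

A pair $(G,I)$ is a *maximal $\varepsilon$-group* if $I$ is a component of $\{t:\mu_G(t)\le\varepsilon\}$ and no proper superset of $G$ is together throughout $I$. Imposing a minimum size or duration only discards groups, so we impose neither.

For each $G$, cut the set $\{(t,\varepsilon):\varepsilon\ge\mu_G(t)\}$ along the horizontal chords at which two intervals $I$ merge, or at which $(G,I)$ starts or stops being maximal. The pieces in which $G$ is maximal are the *regions*. They represent the *combinatorially different maximal groups*. Let $g$ be their number, summed over all $G$.

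The *curve* of $e$ is the graph of $w_e$. Its *knots* are its local minima and its points at the vertices of the two trajectories. There are fewer than $2\tau n^2$ knots, and they cut the curves into monotone *arcs*. A region is bounded by horizontal chords, pieces of arcs, and pieces of the lines $t=0$ and $t=T$. Let $\Pi\ge g$ be the total number of these boundary pieces over all regions.

As in [5], we work in general position. We use the following explicit conditions.

* **(G1)** No $w_e$ is constant on an interval.
* **(G2)** Two curves have finitely many common points, called *ties*. At a tie exactly two curves meet, and they cross. No tie is a knot or occurs at a vertex time.
* **(G3)** Distinct knots and ties of positive height have distinct heights.

### 1.2 Previous results

For one fixed $\varepsilon$, Buchin, Buchin, van Kreveld, Speckmann and Staals [2] proved the tight bound $\Theta(\tau n^3)$ in the plane. Van Goethem, van Kreveld, Löffler, Speckmann and Staals [5] introduced the problem over all $\varepsilon$. Their results appear in the table below.

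Here $\beta_4(n)=\lambda_4(n)/n=\Theta(2^{\alpha(n)})$ is the usual Davenport–Schinzel factor [9]. For $d=1$, $|\mathcal A|=O(\tau n^2)$ is the complexity of the arrangement of the trajectories.

| | Previous [5] | This paper |
|---|---|---|
| Lower bound on worst-case $g$ | $\Omega(\tau n^3)$ | $\Omega(\tau n^4)$, already for $d=1$ |
| Upper bound, $d=1$ | $O(\lvert\mathcal A\rvert n^2)\subseteq O(\tau n^4)$ | shown to be tight |
| Upper bound, fixed $d\ge2$ | $O(\tau n^4\beta_4(n))$ | $O(\tau n^4)$ |
| Time, $d=1$ | $O(\lvert\mathcal A\rvert n^2\log^2n)$ | $O(\Pi+\lvert\mathcal A\rvert n\log(\tau n))$ |
| Time, fixed $d\ge2$ | $O(\tau n^4\beta_4(n)\log^2n)$ | $O(\Pi+\tau n^3\beta_4(n)\log(\tau n))$ |

To our knowledge, the bounds of [5] have not been improved since. Related work treats geodesic distance [7], a different definition of groups for fixed $\varepsilon$ [8], and stability [6]. Bounds for kinetic minimum spanning trees, most recently [3], count changes of the edge set. Groups also depend on the order of the edge lengths.

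### 1.3 New results

**Theorem 1.** Let $n\ge12$, $\tau\ge1$ and $N=\lfloor (n-1)/11\rfloor$. There is a synchronous input in $\mathbb R^1$, satisfying (G1)–(G3), with $g\ge\tau N^4$. Already for $\tau=1$, at least $N^4$ different *sets* occur as maximal groups. Each has more than $4N$ members and, for a suitable $\varepsilon$, lasts at least $T/3$.

**Theorem 2.** Every input in $\mathbb R^d$ satisfying (G1) and (G2) has $g\le\Pi\le 2^{O(d)}\tau n^4$. If it is synchronous, then $\Pi\le C\tau n^4$ for an absolute constant $C$.

**Theorem 3.** Fix $d$ and assume (G1)–(G3). On a real RAM with square roots, a representation of size $O(\Pi)$ of all regions can be computed in time
$$O\big(\Pi+\tau n^3\beta_4(n)\log(\tau n)\big).$$
For $d=1$ the time is $O(\Pi+|\mathcal A|\,n\log(\tau n))$. The boundary and the members of any region can be reported in time linear in their respective sizes.

In particular, the running time is the worst-case optimal $O(\tau n^4)$ whenever $\log\tau=O(n/\beta_4(n))$.

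We borrow from [2] the tree structure of the groups that end at a given time. We borrow from [5] the sweep in $\varepsilon$, the names of its events, and the use of Yao graphs to find them. The count in [5] charges to an event the $O(n)$ groups that start or end there. One kind of event, the join, also changes groups that merely pass through it. We therefore count joins separately and do not rely on that argument.

## 2. The lower bound

As in the fixed-threshold construction of [2], a train moves along a row of nearly stationary entities. Our row has slowly widening gaps, so each stage of the motion is relevant at a different threshold.

Put $\eta=1/(100N)$ and $\gamma=\eta/(100N)$. During $[0,6N]$ we use the following $11N+1$ entities on the line:

* *posts* $p_h=2h$, for $-N\le h\le3N$;
* *gates* $q_h(t)=2h+1+\eta t+o_h$, for $-N\le h<3N$;
* *cars* $r_j(t)=(2+\gamma)j+t$, for $-2N\le j<N$.

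The offsets are
$$o_h=\begin{cases}|h|\gamma&h<0,\\ 0&0\le h<2N,\\ N\gamma&h\ge 2N.\end{cases}$$
Any remaining entities stay far away.

Choose $k,\ell\in\{1,\dots,N\}$ and $i,c\in\{2N,\dots,3N-1\}$. Define $t^*$ and $\varepsilon$ by
$$\varepsilon=1+\eta t^*+(k-\tfrac12)\gamma=t^*-2c+(i-c-\tfrac12)\gamma. \tag{1}$$
Then $(1-\eta)t^*=2c+1+(k-i+c)\gamma$, so $|t^*-(2c+1)|<0.07$. Consequently
$$4N+0.9<t^*<6N-0.9,\qquad 1+\gamma/2\le\varepsilon<1.07 .$$

Call a distance *short* if it is at most $\varepsilon-\gamma/2$, and *long* if it is at least $\varepsilon+\gamma/2$. *Cell* $h$ is the interval $[p_h,p_{h+1}]$. It is *closed* if all distances between consecutive entities in it are short. The distance $p_{h+1}-q_h\in(0,1]$ is always short.

**(a) During $[0,t^*-\frac12]$ every cell is closed.** Indeed,
$$q_h-p_h\le1+\eta t^*-\eta/2+N\gamma<1+\eta t^*\le\varepsilon-\gamma/2.$$

**(b) During $[t^*-\frac12,t^*]$ the cells $-k<h<i$ are closed, and every car is to the right of $p_0$.** For $-k<h<2N$ we have $o_h\le(k-1)\gamma$, so $q_h-p_h$ is short. For $2N\le h<i$, the car $r_{h-c}$ exists, and (1) gives
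$$r_{h-c}(t)-p_h=\varepsilon-(t^*-t)-(i-h-\tfrac12)\gamma\in[0.4,\ \varepsilon-\gamma/2].$$
This car is at short distance from both $p_h$ and $q_h$. Finally, every car satisfies $r_j(t)\ge-4N-2N\gamma+4N+0.4>0$.

**(c) At time $t^*$, the gaps immediately to the right of $p_{-k}$ and of $p_i$ are long.** We have $q_{-k}-p_{-k}=\varepsilon+\gamma/2$, and that cell contains no car. Also
$$q_i-p_i\ge\varepsilon+\gamma/2,\qquad r_{i-c}-p_i=\varepsilon+\gamma/2,\qquad r_{i-c-1}<p_i .$$

Let $s=2\ell+(N+\ell)\gamma$. At time $s$ the car $r_{-N-\ell}$ is at the leftmost post, and a long gap separates it from the cars behind it.

Let $G$ be the set of entities that lie in the block of $p_0$ in $P(t,\varepsilon)$ for all $t\in[s,t^*]$. No proper superset of $G$ is together throughout $[s,t^*]$. So $G$ is a maximal $\varepsilon$-group on some interval $I\supseteq[s,t^*]$. By (a)–(c) and the choice of $s$,
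$$p_h\in G\iff -k<h\le i,\qquad\quad r_j\in G\iff -N-\ell\le j<i-c .$$
Hence $G$ determines $(k,\ell,i,c)$, and we obtain $N^4$ different sets. Each contains $p_0,\dots,p_{2N}$ and the gates between them, and $t^*-s>2N$.

**Repetition.** The interval $I$ lies in the interior of $[0,6N]$. At time $0$, a long gap separates $r_{-N-\ell}$ from $p_0$. At time $6N$, the gap from $p_0$ to $q_0$ contains no car and is long.

Now run the motion forwards and backwards alternately, $\tau$ times in total. Each pair $(G,\varepsilon)$ above is maximal on $\tau$ disjoint intervals. A region meets a horizontal line in at most one interval, so $g\ge\tau N^4$.

**General position.** The argument used only short and long distances. It therefore survives moving every trajectory vertex by less than $\gamma/10$. We check that a generic such perturbation satisfies (G1)–(G3).

The configuration follows a polygonal path in $\mathbb R^n$, and signed distances are linear forms $x_a-x_b$. These forms all have the same norm, so any three of them are affinely independent. Thus (G1) and (G2) hold once the path avoids finitely many subspaces of codimension two, and its vertices and edge directions avoid finitely many hyperplanes.

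A knot of positive height has height $|\xi(u)|$ for a form $\xi$ and a path vertex $u$. A tie $\xi=\zeta$ on a path edge $uv$ has height
$$\left|\frac{\xi(u)\zeta(v)-\zeta(u)\xi(v)}{(\xi-\zeta)(u-v)}\right| .$$
The numerator is irreducible. So the fraction determines the path edge and the Plücker coordinates of the line through $\xi$ and $\zeta$, and hence it determines $\{\xi,\zeta\}$. Changing its sign gives $\{-\xi,-\zeta\}$, which is the same tie. Distinct knots and ties therefore give distinct rational functions, even up to sign, and (G3) holds generically. This proves Theorem 1. ∎

## 3. Counting the ties that matter

A pair $e$ is *active* at time $t$ if its two entities are not connected by pairs strictly shorter than $w_e(t)$. Equivalently, $e$ belongs to some minimum spanning tree. A tie is *active* if both its pairs are active there.

**Proposition 4.** There are at most $2^{O(d)}\tau n^3$ active ties. A synchronous input has fewer than $\tau n^3$.

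A *slab* is the interval between two consecutive vertex times. Let $S_\sigma$ be the set of pairs that are active throughout some open subinterval of the slab $\sigma$. Both pairs of an active tie in $\sigma$ belong to $S_\sigma$, since each stays active on the side of the tie where it is the shorter one.

The next lemma is a quadratic analogue of the bound on crossings of concave chains used by Dey [4].

**Lemma 5.** A slab $\sigma$ contains at most $2(n-1)|S_\sigma|$ active ties.

*Proof.* On $\sigma$, each $w_e^2$ is a polynomial of degree at most two. Order $S_\sigma$ by nondecreasing coefficient of $t^2$, and charge each active tie to its later pair.

Fix $f$, and consider a tie with an earlier pair $e$. The function $w_f^2-w_e^2$ is convex and changes sign at the tie. So $e$ is strictly shorter than $f$ either at all earlier times of $\sigma$ or at all later times.

Let the ties of the first kind involve $e_1,\dots,e_r$, at times $t_1<\dots<t_r$. At time $t_i$, the pairs $e_{i+1},\dots,e_r$ are strictly shorter than $w_f(t_i)=w_{e_i}(t_i)$. Since $e_i$ is active, these pairs do not connect its ends. Hence $e_1,\dots,e_r$ form a forest, and $r\le n-1$. The second kind is symmetric. ∎

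A synchronous input has at most $\tau$ slabs, and $|S_\sigma|\le\binom n2$. This proves Proposition 4 in that case. In general there can be about $\tau n$ slabs, and we must show that $S_\sigma$ is small on average.

The law of cosines gives the following fact.

> **(B)** Suppose $a$ is at the origin, $0<\|b\|<\|c\|$, and the angle between $b$ and $c$ is at most $60^\circ$. Then $\|b-c\|<\|c\|$, so $\{a,c\}$ is not active.

Cover $\mathbb R^d$ by $\nu=2^{O(d)}$ closed convex cones with apex $0$ and angular diameter at most $10^\circ$. Call a time *regular* if all pairwise distances are positive and distinct.

**Lemma 6.** Let $a,b,c$ move linearly during a time interval, and measure positions and velocities relative to $a$. Let $C$ and $C'$ be cones of the cover, and suppose the velocities $v_b,v_c$ lie in $C'$. Say that $x\in\{b,c\}$ *appears* at a regular time $t$ if $x(t)\in C$ and $\{a,x\}$ is active. Then $b$ and $c$ cannot appear alternately at four times $t_1<t_2<t_3<t_4$.

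*Proof.* Assume $\|v_c\|\ge\|v_b\|$. Reversing time if necessary, assume that the order of appearance is $c,b,c,b$. By convexity, both $b$ and $c$ lie in $C\setminus\{0\}$ during $[t_2,t_3]$.

The function $\Delta=\|c\|^2-\|b\|^2$ is convex, and (B) gives $\Delta(t_2)>0>\Delta(t_3)$. Therefore
$$\Delta(t_1)>0,\qquad \Delta'(t_1)<0. \tag{2}$$
Choose $t^*\in(t_2,t_3)$ with $\|b(t^*)\|=\|c(t^*)\|=\rho>0$. Put
$$x=c(t_1),\quad y=b(t_1),\quad U=c(t^*)-x,\quad V=b(t^*)-y .$$
Then $\|x\|>\|y\|$ and $\|U\|\ge\|V\|$. Since $\{a,c\}$ is active at $t_1$, (B) gives $\angle(x,y)>60^\circ$. Hence $\angle(b(t^*),y)>50^\circ$, and $\|V\|\ge\rho\sin50^\circ$.

The component of $U$ orthogonal to $x$ has length at most $\rho\sin10^\circ$. Since $\sin10^\circ/\sin50^\circ<\sin15^\circ$, the vector $U$ is within $15^\circ$ of $x$ or of $-x$. Moreover $\angle(U,V)\le10^\circ$.

Suppose $U$ is within $15^\circ$ of $-x$. Then $y=b(t^*)+(-V)$ is a sum of two vectors within $25^\circ$ of $x$. This contradicts $\angle(x,y)>60^\circ$.

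Suppose $U$ is within $15^\circ$ of $x$. Then $\angle(y,V)>35^\circ$, so
$$\tfrac12(t^*-t_1)\Delta'(t_1)=x\cdot U-y\cdot V\ge\|x\|\|U\|\cos15^\circ-\|y\|\|V\|\cos35^\circ>0 .$$
This contradicts (2). ∎

**Lemma 7.** $\sum_\sigma|S_\sigma|=O(\nu^2\tau n^2)$.

*Proof.* First suppose that an entity $a$ and all entities of a set $B$ move linearly throughout a range $R$ of consecutive slabs. We claim that
$$\#\{(b,\sigma)\in B\times R:\{a,b\}\in S_\sigma\}\le\nu^2\,(2|B|+|R|). \tag{3}$$
For each counted $(b,\sigma)$, choose a regular time in $\sigma$ at which $\{a,b\}$ is active. Choose all these times distinct. Classify them by a cone containing the relative position of $b$ and a cone containing its relative velocity.

In each of the $\nu^2$ classes, list the entities $b$ in time order. Equal consecutive entries come from different slabs, so deleting immediate repetitions removes fewer than $|R|$ entries. By Lemma 6, the remaining sequence has no alternation of length four. It is thus a Davenport–Schinzel sequence of order two, and has length at most $2|B|$ [9]. This proves (3).

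We now cover all pairs by situations of this form. Let $L$ be the power of two with $n\le L<2n$. Number the at most $\tau n$ slabs from $0$. A *dyadic block* consists of $2^h\le L$ consecutive slabs starting at a multiple of $2^h$. Cut each trajectory at its own vertices and at the boundaries of the blocks of size $L$. This gives at most $2\tau$ linear *pieces* per entity.

A *star* is a pair $(a,D)$, where $a$ is a piece and $D$ is a dyadic block containing the first or the last slab of $a$. Its *range* is the set of slabs of $a$ in $D$. The ranges of the stars of one piece have total size less than $4L$. So all ranges together have total size $O(\tau n^2)$.

There are $O(\tau n^2)$ pairs of pieces that share a slab. Let $R$ be the common range of such a pair. We show that $R$ is the union of the ranges of at most two stars of these pieces.

This is immediate if $R$ is a single slab or the whole range of one piece. Otherwise one piece $b$ begins with the first slab of $R$, and the other piece $a$ ends with its last slab. Let $D'$ and $D''$ be the left and right halves of the smallest dyadic block containing $R$. Then $R\cap D'$ is the range of $(b,D')$, and $R\cap D''$ is the range of $(a,D'')$.

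For each of these stars, put the other piece of the pair into the star's set $B$. That piece is linear throughout the star's range. The sets $B$ have total size $O(\tau n^2)$, so summing (3) over all stars proves the lemma. ∎

Lemmas 5 and 7 together prove Proposition 4.

## 4. The upper bound

An *event* is an active tie, or a knot at which the corresponding pair is active. We assume (G3) until the end of this section.

### 4.1 A fixed threshold

Fix $\varepsilon$ that is not the height of an event. As $t$ increases, $P(t,\varepsilon)$ runs through a sequence $P_1,\dots,P_M$. It changes exactly where an active arc crosses height $\varepsilon$. We call such a change a *step*. A rising arc splits a block $X\cup Y$ into $X$ and $Y$, and a falling arc merges them. We call $X$ and $Y$ the *parts* of the step and $X\cup Y$ its *whole*.

A *run* of a nonempty set is a maximal range of indices in which the set is together. Its *start* is a merge step or the symbol $0$. Its *end* is a split step or the symbol $T$. A set with one of its runs is a maximal $\varepsilon$-group, or *group* for short, exactly when no proper superset has a run with the same start and end.

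A *class* of an index range $[i,j]$ is a block of the common refinement of $P_i,\dots,P_j$. Every class, with its run containing $[i,j]$, is a group. Every group is a class of its own run.

If a group $G$ ends at a step with parts $X$ and $Y$, then $G\cap X$ and $G\cap Y$ are classes of its run extended by one index. These two groups are its *right children*. *Left children* are defined in the same way at its start.

Let $W$ be a block of $P_k$. Repeatedly taking left children, beginning with $W$, gives the *past tree* of $W$. Its nodes are exactly the classes of the ranges $[i,k]$ that lie in $W$. Right children give the *future tree*. Both are binary trees with fewer than $2|W|$ nodes.

For nonempty $H\subseteq W$, let $\kappa(H)$ and $\phi(H)$ be the lowest past node and the lowest future node containing $H$. If the run of $H$ through $k$ is $[i,j]$, these are the classes of $[i,k]$ and $[k,j]$ containing $H$. This gives two facts.

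* **(F1)** This run has the start of $\kappa(H)$ and the end of $\phi(H)$. It is a group exactly when $H=\kappa(H)\cap\phi(H)$. So fewer than $4n^2$ groups in $W$ have runs through $k$.
* **(F2)** If the step after $P_k$ splits $W$ into $X$ and $Y$, then the groups ending there are the past nodes that meet both $X$ and $Y$. They form a subtree containing the root, with fewer than $2n$ nodes. The symmetric statement holds for merges.

### 4.2 Raising the threshold

For $\varepsilon<0$ the sequence consists of the partition into singletons alone. Now raise $\varepsilon$.

Consider any point $(t_0,\varepsilon_0)$. Let $Q$ be the partition generated by the pairs with $w_e(t_0)<\varepsilon_0$. Write $Q+e$ for the result of merging the blocks that contain the ends of $e$. Near the point, $P(t,\varepsilon)$ arises from $Q$ by adding those active pairs whose curves pass through the point and satisfy $w_e(t)\le\varepsilon$.

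So the sequence changes only at events. At an active tie with $Q+e=Q+f$, the two curves act as the single curve $\min(w_e,w_f)$, which is monotone or has a local maximum there. The following list of moves is therefore complete, up to time reversal.

| Move | Local picture | Below | Above |
|---|---|---|---|
| bend | one curve, monotone | one step | the same step on a new arc |
| birth | one curve, local minimum | $Q$ | $Q,\ Q+e,\ Q$ |
| join | one curve, local maximum | $Q+e,\ Q,\ Q+e$ | $Q+e$ |
| union | $Q+e\ne Q+f$; $e$ rises, $f$ falls | $Q+e,\ Q,\ Q+f$ | $Q+e,\ Q+e+f,\ Q+f$ |
| extend | $Q+e\ne Q+f$; both rise | $Q+e+f,\ Q+f,\ Q$ | $Q+e+f,\ Q+e,\ Q$ |

An event at $t_0=0$ is a birth $Q\Rightarrow(Q+e,\,Q)$ or a join $(Q,\,Q+e)\Rightarrow Q+e$. Events at $T$ are symmetric. In a union or extend we name the two steps by their pairs $e$ and $f$, both before and after the move.

A move *affects* a region if the region begins, ends, or passes to a new boundary piece at that move.

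**Lemma 8.** The moves have the following effects.

1. A bend affects exactly the groups that start or end at its step.
2. A birth creates one group, the new block, and affects nothing else.
3. A union or extend in which $e$ and $f$ meet four different blocks of $Q$ affects nothing.

For the other unions and extends, let $e$ connect the blocks $X,Y$ of $Q$, let $f$ connect $Y,Z$, and put $W=X\cup Y\cup Z$.

4. A union creates the group $W$ and affects nothing else.
5. In an extend, call a past node $K$ of $W$ *spanning* if it meets both $X$ and $Z$. Each spanning node stays a group, and its end changes from $e$ to $f$. If it also meets $Y$, then:
   * $K\setminus X$ ceases to be a group, provided it has the same start as $K$;
   * $K\setminus Z$ becomes a group, provided it has the same start as $K$.

   Nothing else is affected.

For a join with parts $X$ and $Y$, call a subset of $W=X\cup Y$ *mixed* if it meets both parts. Let $\mathcal M$ be the set of mixed groups whose runs contain $t_0$ after the move.

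6. A join affects exactly the following groups:
   * the groups in $\mathcal M$;
   * the old groups that start or end at a vanishing step, whose sets all reappear in $\mathcal M$;
   * those old groups $G\cap X$ and $G\cap Y$, for $G\in\mathcal M$, that have the same start and end as $G$. These cease to be groups.

*Proof.* Whether a run is a group depends only on which other runs have the same start and end. We track these. Part 1 is immediate.

In a birth, all old runs keep their start and end. The new runs belong to subsets of the new block, and they share a new start and end. Only the block itself is a group. This proves part 2.

In a union, a set that is together in both $Q+e$ and $Q+f$ is together in $Q$. So no runs merge, and all old runs keep their start and end. New runs belong to the sets that are together only in $Q+e+f$. With four blocks there are none. With three blocks they are the subsets of $W$ meeting $X$ and $Z$, and only $W$ is a group. In an extend with four blocks, every set is separated by the same step before and after. This proves parts 3 and 4.

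For part 5, the only runs that change belong to subsets of $W$ meeting $X$ and $Z$. Their end changes from $e$ to $f$. Both before and after, such a set is a group exactly when it is a past node.

The only other runs ending at $e$ or $f$ belong to sets $H$ that meet exactly $X$ and $Y$, or exactly $Y$ and $Z$. Put $K=\kappa(H)$. In the first case, $H$ is a group before the move exactly when $H=K$, and afterwards exactly when $H=K\setminus Z$. In the second case, it is a group before exactly when $H=K\setminus X$, and afterwards exactly when $H=K$. This proves part 5.

In an interior join, the two adjacent runs of each mixed set merge. In a boundary join, its one adjacent run reaches the boundary. All other runs keep their start and end. By (F2), an old group at a vanishing step is a mixed past or future node of $W$. By (F1), its set reappears in $\mathcal M$.

Any other run, say of a set $H$, can change status only by becoming dominated by some $G\in\mathcal M$ with the same start and end. Then $H$ is not mixed, say $H\subseteq G\cap X$. So $G\cap X$ also has this start and end, and $H$ was a group only if $H=G\cap X$. Conversely, $G\cap X$ was a group before the move: it is a class of the range obtained by reinserting $Q$ into the run of $G$. This proves part 6. ∎

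The event height itself produces no further regions. At that height the sequence is the one above it, except that in an extend the middle partition is absent. The sets $H$ in the proof of part 5 are then groups exactly when $H=K$, which agrees with their status on one side of the event.

### 4.3 Proof of Theorem 2

By Lemma 8, (F1) and (F2), a join affects $O(n^2)$ regions and any other move affects $O(n)$.

Joins can occur at ties, but there are few of them. The number of steps is initially zero. A birth increases it by at most two, a join decreases it by at least one, and the other moves preserve it. Births occur only at knots. Hence
$$\#\text{joins}\le2\cdot\#\text{births}<4\tau n^2. \tag{4}$$
It follows that
$$\Pi=O\big(n+n\cdot\#\text{events}+n^2\cdot\#\text{joins}\big)=O\big(n\cdot\#\text{active ties}+\tau n^4\big),$$
with absolute constants. Proposition 4 gives both bounds of the theorem.

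If (G3) fails, apply the moves of equal height one after another. Lemma 8 concerns only sequences of partitions, so it applies to each move. The one additional possibility is that a group starting or ending at a step of an extend is dominated at the event height alone. By (F2), this adds $O(n)$ per event. ∎

## 5. The algorithm

Put $\Lambda=\tau n^3\beta_4(n)$ if $d\ge2$, and $\Lambda=|\mathcal A|\,n$ if $d=1$. We show how to perform all moves in $O(\Pi+\Lambda\log(\tau n))$ time.

### 5.1 Finding the events

Cover $\mathbb R^d$ by $O(1)$ polyhedral cones of angular diameter at most $60^\circ$, as in the Yao graph [11]. For each entity $a$ and each cone, consider the distance from $a$ to the nearest entity in that cone with apex $a$. This is a lower envelope of partial distance functions.

By [5, §2.1 and §5.1], these $O(n)$ envelopes have $O(\Lambda/n)$ pieces in total, and their arrangement has complexity $O(\Lambda)$. Compute the envelopes by divide and conquer [9], or directly from $\mathcal A$ if $d=1$. Then compute their arrangement by a plane sweep. This takes $O(\Lambda\log(\tau n))$ time.

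By (B), every active pair lies on an envelope. So every active tie is a vertex of this arrangement, and there are $O(\Lambda/n)$ active knots. By the first inequality in (4), there are $O(\Lambda/n)$ births and joins.

Process the vertices and knots in time order, keeping the minimum spanning tree in a link-cut tree [10]. Away from ties, the tree edges are the active pairs. A tie is active in exactly two cases:

* Both pairs are tree edges. Then $Q+e\neq Q+f$. We record which end of each pair is nearer to the other pair in the tree.
* One pair is a non-tree edge whose tree path contains the other. Then $Q+e=Q+f$. We record which ends lie on the same side of the tree edge, and swap the two edges.

Each tie takes $O(\log n)$ time. Number the entities arbitrarily. For each birth, we also find the smallest entity of each part by an $O(n)$-time search in the tree. Finally, sort the events by height. Events of height zero are births at distinct times, and can be taken in any order.

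### 5.2 The data structure

Each current group has one *record*. It stores the group's size, smallest entity, start, end, left and right children, and the boundary of its region so far.

A non-singleton record also has two permanent pointers to older records whose sets partition its own. Following these lists the members of $G$ in $O(|G|)$ time, even after the records have been retired.

Each step is accessible from its arc. It stores the records of its whole and its parts, and which end of its pair lies in which part.

For each entity $a$, a balanced search tree holds, in time order, the steps for which $a$ is the smallest entity of a part. An array holds the records of the blocks of $P_1$, indexed by smallest entity. A move changes $O(1)$ steps and array entries, so these structures cost $O(\log(\tau n))$ time per move.

We start with the $n$ singletons. In each move of Lemma 8, an unaffected group keeps the same sets as children, and children are always groups. The same holds for the wholes and parts of untouched steps. So these pointers remain valid, except when a join replaces a record. We handle that case by forwarding, as described below.

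### 5.3 Performing the moves

**Bend.** Enumerate the groups at the step from the top down, using (F2), and append a boundary piece to each.

**Birth.** We need the records of the two parts. Let $X$ be a part, with smallest entity $a$. The last step before $t_0$ in the search tree of $a$ is the step that produced the block $X$, and it stores the record. If there is no such step, $X$ is a block of $P_1$. Create the new group from the two parts.

**Union.** There are three blocks exactly when the two steps share a part. In that case create $W$, with left children $X\cup Y$ and $Z$, and right children $X$ and $Y\cup Z$. All four records are stored at the two steps.

**Extend.** There are three blocks exactly when the whole of $f$ is a part of $e$. In that case, traverse the past tree of $W$ from the root, descending only from spanning nodes. This visits all spanning nodes, since ancestors of spanning nodes are spanning.

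For each visited node $K$ we find the records of the nonempty sets among $K_X=K\cap X$, $K_Y=K\cap Y$ and $K_Z=K\cap Z$. For the root these are parts of the two steps, and §5.1 tells us which is which.

Now let $K'$ be a child of $K$. Starting from $K'$, replace records that end at $e$ or $f$ by their right children. At most two replacements yield the nonempty sets among $K'_X,K'_Y,K'_Z$. Each equals one of $K_X,K_Y,K_Z$ or is a left child of one of them. Comparing records therefore identifies them in constant time.

Next compute, from the bottom up, the record of each nonempty set $K\setminus Z$. Use the first case that applies:

* If $K_Z$ is empty, it is $K$.
* If $K_X$ or $K_Y$ is empty, it is the other one.
* If a child of $K$ lies in $Z$, it is the record computed for the other child.
* Otherwise $K\setminus Z$ has the same start as $K$, and is a new group by Lemma 8(5). Create it with end $e$ and right children $K_X,K_Y$. Its left children are the records computed for the children of $K$, if there are any.

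Finally, give each spanning node $K$ the end $f$ and the right children $K\setminus Z$ and $K_Z$, and append a boundary piece. Retire its former right child $K\setminus X$ if Lemma 8(5) says so. The time is linear in the number of spanning nodes, all of which are affected.

**Join.** Build the past and future trees that $W=X\cup Y$ has after the move. They are obtained by following children from the wholes of the vanishing steps. For a join at $0$ or $T$, one of the trees is a single node. List the members of all leaves, and preprocess both trees for constant-time lowest common ancestor queries [1]. This takes $O(n)$ time.

Let $H\subseteq W$ be an old group whose run contains the vanishing partition $Q$. If $H$ has left children, then $\kappa(H)$ is the lowest common ancestor of the leaves containing their smallest entities. Otherwise it is the leaf containing the smallest entity of $H$. We find $\phi(H)$ in the same way.

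We specify $G\in\mathcal M$ by the two old records $G\cap X$ and $G\cap Y$. Ancestor queries then give $\kappa(G)$ and $\phi(G)$. By (F1), these identify $G$ and give its start and end.

If $\kappa(G)$ is not a leaf, the left children of $G$ are its intersections with the two children of $\kappa(G)$. To find them, replace each of $G\cap X$ and $G\cap Y$ by its left children if it has the same start as $G$. Each resulting record lies in one child of $\kappa(G)$, and an ancestor query tells us which. A child of $G$ made of one record is that old group. A child made of two records is again in $\mathcal M$. Right children are found symmetrically.

Search from $W$ through the mixed children, creating one record for each group reached. Detect repeated visits with a table indexed by $(\kappa,\phi)$. The table has size $O(n^2)$ and is allocated once; after each join we clear only the entries used.

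The search reaches all of $\mathcal M$. Indeed, if $G^*\subsetneq G$ both belong to $\mathcal M$, then by (F1) they differ in $\kappa$ or in $\phi$. So $G^*$ lies in a child of $G$, and that child is mixed.

Then retire the old groups listed in Lemma 8(6). A mixed tree node is replaced by the record in $\mathcal M$ with the same set. We recognize this from $|G|=|\kappa(G)|$ or $|G|=|\phi(G)|$. At a boundary join, the replacement continues the old region.

To forward pointers, unite each replaced record with its replacement in a disjoint-set structure. All pointers except the permanent ones are read through this structure. Relabelling the smaller set at each union gives constant-time lookups. There are $O(n)$ unions per join and $O(\Lambda)$ in total, so all unions cost $O(\Lambda\log(\tau n))$. Apart from the unions, a join takes $O(n+|\mathcal M|)$ time.

### 5.4 Proof of Theorem 3

The procedures above make exactly the changes listed in Lemma 8, so they construct all regions.

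Each of the $O(\Lambda)$ moves costs $O(\log(\tau n))$, plus constant time per affected region. Each of the $O(\Lambda/n)$ births and joins costs a further $O(n)$. Whenever a region is affected, it begins, ends, or gains a boundary piece. So the numbers of affected regions sum to $O(\Pi)$, and the total time is $O(\Pi+\Lambda\log(\tau n))$.

Every new record begins a region or adds a boundary piece to one. Hence the records, their permanent pointers and the boundaries take $O(\Pi)$ space. ∎
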